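# The mixing time of the Langevin algorithm from Bessel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Talwar proved that the projected stochastic Langevin algorithm, with step size $\eta$ and smooth convex potentials on a convex set of diameter $D$, mixes in $O(D^2/\eta)$ steps, and that this is tight. We prove their theorem, with the same hypotheses and the same upper constant, by a short induction on the pointwise inequality $u_t^2+2\eta t\,|\nabla u_t|^2\le1$. Here $u_t$ is the expected value of a bounded test function after $t$ steps. The induction step is Bessel's inequality plus Jensen's inequality. The proof uses no auxiliary process, no change of measure and no information theory.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a closed convex set of diameter $D\in(0,\infty)$, and let $\Pi$ be the Euclidean projection onto $K$. Let $f_1,\dots,f_n$ be convex and $M$-smooth on $K$. Fix $0<\eta\le 2/M$ and put $\sigma=\sqrt{2\eta}$. The *Langevin algorithm* is the Markov chain

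$$
X_{t+1}=\Pi\big(\psi_{B_t}(X_t)+\sigma Z_t\big),\qquad 
\psi_B(x)=x-\frac{\eta}{b}\sum_{i\in B}\nabla f_i(x).
$$

The $Z_t$ are standard Gaussian vectors, the $B_t$ are uniform random $b$-element subsets of $\{1,\dots,n\}$, and all are independent. Write $P$ for the transition kernel, and

$$
\mathrm{TV}(\mu,\nu)=\tfrac12\sup_{|h|\le1}\Big|\int h\,d\mu-\int h\,d\nu\Big|.
$$

If $\pi$ is the stationary law of the chain, $T_{\rm mix}$ is the least $T$ such that $\mathrm{TV}(\mu P^T,\pi)\le 1/4$ for every initial law $\mu$.

**Theorem 1.**

**(a)** *For all $x,x'\in K$ and $T\ge1$,*

$$
\mathrm{TV}\big(P^T(x,\cdot),P^T(x',\cdot)\big)\le\frac{|x-x'|}{\sqrt{8\eta T}}. \tag{1}
$$

*The chain has a unique stationary law $\pi$, and $T_{\rm mix}\le\lceil 2D^2/\eta\rceil$.*

**(b)** *If $K=[-D/2,D/2]$ and all $f_i\equiv0$, then $T_{\rm mix}\ge D^2/(32\eta)$ for every $\eta>0$.*

This contains the main theorem of Altschuler and Talwar [1, Theorem 1.1, stated formally as Theorems 3.1 and 3.2]. Their upper bound is $2D^2/\eta$, with the rounding to an integer left implicit. Their lower bound is $D^2/(100\eta)$.

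### Previous proofs

We know of three routes to the upper bound.

1. **Shifted divergences.** The proof in [1] builds on Feldman, Mironov, Talwar and Thakurta [2]. It tracks a Rényi divergence minimized over an $\infty$-Wasserstein ball. It needs a shift-reduction lemma and a contraction-reduction lemma, and ends with Pinsker's inequality.

2. **An interpolating process.** This is the simplest previous route we know. It is due to Altschuler and Chewi [3], and is a discrete form of a coupling of Arnaudon, Thalmaier and Wang [4]. One builds a third process that starts with one copy of the chain and is steered onto the other, chooses a schedule of shifts, and checks that the process arrives. The steering cost is bounded using the chain rule for relative entropy, the Gaussian relative entropy formula and data processing. Pinsker's inequality finishes the proof. Bok, Su and Altschuler [5] carry out this argument for hypothesis-testing curves.

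3. **Reflection coupling.** Durmus and Moulines [6], and De Bortoli and Durmus [7] with projections, bound total variation for Lipschitz maps with Gaussian noise. They construct a maximal reflection coupling and estimate its probability of not having coalesced.

More recently, Pedrotti [8] has extended the relative entropy bound to kernels that contract up to an additive error. Daeijavad and Asoodeh [9] give a one-step argument that allows nonconvex potentials, but its mixing bound is exponential in $D^2/\eta$.

### What is new

The contribution is the proof in Section 2. It follows one test function, differentiates one recursion in two ways, and adds the two resulting estimates. None of the constructions or information inequalities listed above is needed, and the constant of [1] comes out unchanged. The lower bound uses a second moment in place of the martingale maximal inequality of [1].

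The quantity $u^2+2t|\nabla u|^2$ is classical in continuous time. It underlies Bernstein's gradient estimate for parabolic equations and the reverse Poincaré inequality of Bakry–Émery theory [10, §4.7]. Combining two formulas for one derivative is also the idea in Blachman's proof of Stam's inequality [11]. Our observation is that Bessel's inequality propagates Bernstein's estimate through a whole discrete step without loss, including the projection and the random batch. To our knowledge, Theorem 1 has not been proved this way before.

Section 3 is not needed for Theorem 1. It shows that the same two derivative formulas give the upper bounds of [1] for other divergences and for strongly convex potentials. It also improves the dependence on the Rényi order in [1, Corollary 3.3] from $\alpha$ to $\log\alpha$.

## 2. Proof of Theorem 1

As in the previous proofs, convexity enters only through the textbook fact that $\Pi$ and every $\psi_B$ are $1$-Lipschitz. The Appendix proves this. Below, $B$ is a random batch and $Z$ is an independent standard Gaussian vector.

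### The upper bound

Fix a Borel function $h:K\to[-1,1]$. For $t\ge1$ and $y\in\mathbb R^d$, let

$$
u_t(y)=\mathbb E\,(P^{t-1}h)\big(\Pi(y+\sigma Z)\big).
$$

This is the expected value of $h(X_t)$ when the first gradient step lands at $y$. It is the Gaussian convolution of a bounded function, so it is smooth with bounded derivatives. By the definition of the chain, $P^th(x)=\mathbb E\,u_t(\psi_B(x))$. Hence

$$
u_{t+1}(y)=\mathbb E\,u_t(Y),\qquad\text{where } Y=\psi_B\big(\Pi(y+\sigma Z)\big). \tag{2}
$$

Differentiate (2) in two ways. Putting the derivative on the Gaussian density of $y+\sigma Z$ gives

$$
\sigma\nabla u_{t+1}(y)=\mathbb E\,[u_t(Y)\,Z]. \tag{3}
$$

Putting it on the integrand gives

$$
|\nabla u_{t+1}(y)|\le\mathbb E\,|\nabla u_t(Y)|. \tag{4}
$$

Indeed, moving $y$ by a distance $\varepsilon$ moves $Y$ by at most $\varepsilon$. By Taylor's formula, this changes $u_t(Y)$ by at most $\varepsilon|\nabla u_t(Y)|+\varepsilon^2\sup\|\nabla^2u_t\|$.

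**Lemma.** *For every $t\ge1$, we have $\;u_t^2+t\sigma^2|\nabla u_t|^2\le1\;$ on $\mathbb R^d$.*

*Proof.* The constant $1$ and the coordinates of $Z$ are orthonormal in $L^2$. By (2) and (3), the coefficients of $u_t(Y)$ along them are $u_{t+1}(y)$ and $\sigma\nabla u_{t+1}(y)$. So Bessel's inequality gives

$$
u_{t+1}(y)^2+\sigma^2|\nabla u_{t+1}(y)|^2\le\mathbb E\,[u_t(Y)^2]. \tag{5}
$$

The same argument, with $h(\Pi(y+\sigma Z))$ in place of $u_t(Y)$, proves the case $t=1$.

For the induction step, square (4), apply Jensen's inequality, multiply by $t\sigma^2$, and add to (5):

$$
u_{t+1}(y)^2+(t+1)\sigma^2|\nabla u_{t+1}(y)|^2
\le\mathbb E\big[u_t(Y)^2+t\sigma^2|\nabla u_t(Y)|^2\big]\le1. \qquad\square
$$

Thus $u_T$ is Lipschitz with constant $1/(\sigma\sqrt T)$, and so is $P^Th=\mathbb E\,u_T\circ\psi_B$. Taking half the supremum over $h$ proves (1).

The passage to stationarity is standard. Let $N=\lceil2D^2/\eta\rceil$, so that the right side of (1) is at most $1/4$ for $T=N$. Any two laws satisfy $\mu-\nu=\mathrm{TV}(\mu,\nu)\,(\mu'-\nu')$ for some laws $\mu',\nu'$. Averaging (1) over $x\sim\mu'$ and $x'\sim\nu'$ gives

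$$
\mathrm{TV}(\mu P^N,\nu P^N)\le\tfrac14\,\mathrm{TV}(\mu,\nu).
$$

By Banach's fixed point theorem, $P^N$ has a unique invariant law $\pi$. The law $\pi P$ is also invariant for $P^N$, so $\pi P=\pi$. Finally,

$$
\mathrm{TV}(\mu P^{kN},\pi)\le4^{-k}\qquad\text{for all }\mu\text{ and all }k\ge1. \tag{6}
$$

This proves (a).

### The lower bound

Start at $x=-D/2$. Since $\Pi$ is $1$-Lipschitz and fixes $x$, we have $|X_{t+1}-x|\le|X_t-x+\sigma Z_t|$. Hence $\mathbb E(X_T-x)^2\le2\eta T$, and Markov's inequality gives $\Pr(X_T\ge0)\le8\eta T/D^2$.

The stationary law is unique, hence symmetric, so $\pi([0,D/2])\ge1/2$. Therefore

$$
\mathrm{TV}\big(P^T(x,\cdot),\pi\big)\ge\frac12-\frac{8\eta T}{D^2}.
$$

This exceeds $1/4$ whenever $T<D^2/(32\eta)$, which proves (b). $\blacksquare$

**Remark (unbounded sets).** The proof of (1) does not use boundedness of $K$. For unbounded $K$, any stationary law $\pi$ therefore satisfies

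$$
\mathrm{TV}(P^T(x,\cdot),\pi)\le \frac{R}{\sqrt{8\eta T}}+\pi\{z:|z-x|>R\}\qquad(R>0).
$$

This gives the unconstrained convex bound of [1, Appendix A.4].

**Remark (other noise).** Replace $\sigma Z$ by noise with a $C^2$ density $p$ whose first and second derivatives are integrable and whose Fisher information matrix is at most $\sigma^{-2}I$. Then (3) holds with the factor $Z$ replaced by the score $-\sigma\nabla p/p$ evaluated at the noise. This vector has mean zero and covariance at most $I$, so (5) follows from Cauchy–Schwarz, and (a) holds unchanged. This includes compactly supported densities, for which every nonzero shift has infinite relative entropy.

## 3. Other divergences and strong convexity

For $\alpha>1$, the Rényi divergence is

$$
\mathsf D_\alpha(\mu\|\nu)=\frac1{\alpha-1}\log\int\Big(\frac{d\mu}{d\nu}\Big)^\alpha d\nu,
$$

and $\mathsf D_1$ is the Kullback–Leibler divergence. It is nondecreasing in $\alpha$ by Jensen's inequality.

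Suppose every $\psi_B$ is $c$-Lipschitz, with $0<c\le1$. One may always take $c=1$. If the $f_i$ are $m$-strongly convex, any positive $c\ge\max\{|1-\eta m|,|1-\eta M|\}$ will do, by the Appendix.

**Proposition 2.** *For all laws $\mu,\nu$ on $K$, all $\alpha\in[1,\infty)$ and all $T\ge1$,*

$$
\mathsf D_\alpha(\mu P^T\|\nu P^T)\le\frac{\alpha r^2}{2},\qquad\text{where } r^2=\frac{D^2}{2\eta\sum_{j=1}^Tc^{-2j}}.
$$

This bound is known [1, 3]. For $c=1$ it equals $\alpha D^2/(4\eta T)$. It is always at most $\alpha D^2c^{2T}/(4\eta)$, which with $\nu=\pi$ gives the strongly convex mixing bounds of [1, Theorem 4.1].

The proof again adds (3) and (4), now without squaring. The resulting gradient estimate is a discrete counterpart of one of Bakry and Ledoux [12].

*Proof.* Let $G$ be an independent standard normal variable, with distribution function $\Phi$. Take $0\le h\le1$ and define $u_t$ as before. Define $s_t>0$ by $s_1=\sigma$ and $s_{t+1}^2=\sigma^2+s_t^2/c^2$, so that $r=cD/s_T$. We claim that

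$$
a\,u_t(y)+s_t|\nabla u_t(y)|\le\mathbb E(a+G)_+\qquad\text{for all }a\in\mathbb R,\ y\in\mathbb R^d. \tag{7}
$$

Fix $y$, and let $W$ be the component of $Z$ in the direction of the gradient being estimated, or in any direction if that gradient vanishes. For $t=1$, the left side of (7) is

$$
\mathbb E\big[(a+W)\,h(\Pi(y+\sigma Z))\big]\le\mathbb E(a+W)_+.
$$

For the induction step, put $p=\sigma/s_{t+1}$ and $q=s_t/(c\,s_{t+1})$. Then $p^2+q^2=1$ and $s_{t+1}=p\sigma+qs_t/c$. The right side of (4) now carries a factor $c$, so (2)–(4) give

$$
\begin{aligned}
a\,u_{t+1}(y)+s_{t+1}|\nabla u_{t+1}(y)|
&\le\mathbb E\big[(a+pW)\,u_t(Y)+q\,s_t|\nabla u_t(Y)|\big]\\
&\le\mathbb E(a+pW+qG)_+=\mathbb E(a+G)_+.
\end{aligned}
$$

The second inequality is (7) at the point $Y$, with $(a+pW)/q$ in place of $a$. This proves (7).

Let $L=e^{rG-r^2/2}$. We next show that, for $\gamma\ge0$ and $|y-y'|\le cD$,

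$$
u_T(y)-\gamma\,u_T(y')\le\mathbb E(L-\gamma)_+. \tag{8}
$$

This is clear if $u_T\equiv0$ or $u_T\equiv1$. Otherwise $0<u_T<1$ everywhere, because the Gaussian density is positive. We have $\mathbb E(a+G)_+=a\Phi(a)+\Phi'(a)$, so choosing $a=\Phi^{-1}(u_T(y))$ in (7) shows that $|\nabla(\Phi^{-1}\circ u_T)|\le1/s_T$. With $z=\Phi^{-1}(u_T(y'))$, it follows that

$$
u_T(y)-\gamma\,u_T(y')\le\Phi(z+r)-\gamma\Phi(z)=\mathbb E\big[(L-\gamma)\mathbf 1_{\{G\ge-z\}}\big].
$$

This proves (8).

Now take $h=\mathbf 1_A$, $y=\psi_B(x)$ and $y'=\psi_B(x')$. Averaging (8) over $B$, $x\sim\mu$ and $x'\sim\nu$ gives

$$
\mu P^T(A)-\gamma\,\nu P^T(A)\le\mathbb E(L-\gamma)_+ .
$$

Letting $\gamma\to\infty$ shows that $\mu P^T$ has a density $\rho$ with respect to $\nu P^T$. Choosing $A=\{\rho>\gamma\}$ gives

$$
\int(\rho-\gamma)_+\,d(\nu P^T)\le\mathbb E(L-\gamma)_+ .
$$

For $\alpha>1$, integrate this against $\alpha(\alpha-1)\gamma^{\alpha-2}\,d\gamma$ on $(0,\infty)$. The result is

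$$
\int\rho^\alpha\,d(\nu P^T)\le\mathbb E L^\alpha=e^{\alpha(\alpha-1)r^2/2}.
$$

The case $\alpha=1$ follows by letting $\alpha\downarrow1$. $\square$

To obtain exponential convergence without strong convexity, we combine this with (6). We use the exponent-raising argument familiar from hypercontractivity (compare [13]).

**Corollary 3.** *Under the hypotheses of Theorem 1(a), let $\alpha\in[1,\infty)$ and $\varepsilon\in(0,1)$. Then $\mathsf D_\alpha(\mu P^T\|\pi)\le\varepsilon$ for every initial law $\mu$ when*

$$
T=\Big\lceil\frac{2D^2}{\eta}\Big\rceil\Big(\big\lceil\log_2\max(\alpha,2)\big\rceil+\big\lceil\log_4(6/\varepsilon)\big\rceil\Big).
$$

*Proof.* Let $N=\lceil2D^2/\eta\rceil$. All norms are taken with respect to $\pi$. Apply Proposition 2 at time $N$, with order $2$, $c=1$ and initial laws $\delta_x$ and $\pi$. It gives

$$
P^N(x,dz)=\kappa(x,z)\,\pi(dz),\qquad\|\kappa(x,\cdot)\|_2\le C:=e^{1/8},
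$$

where we take $\kappa$ jointly measurable. By stationarity, $\int\kappa(x,z)\,\pi(dx)=1$ for $\pi$-almost every $z$.

For $i\ge1$ let $g_i=d(\mu P^{iN})/d\pi-1$. Then $g_{i+1}(z)=\int g_i(x)\kappa(x,z)\,\pi(dx)$. For $\beta\ge1$, Jensen's and Minkowski's inequalities give

$$
\|g_{i+1}\|_{2\beta}^\beta\le\Big\|\int|g_i(x)|^\beta\kappa(x,\cdot)\,\pi(dx)\Big\|_2\le C\,\|g_i\|_\beta^\beta .
$$

Use this with $\beta=1,2,\dots,2^{j-1}$, and then use (6). For $j,k\ge1$ we get

$$
\|g_{k+j}\|_{2^j}\le C^2\|g_k\|_1\le2e^{1/4}\,4^{-k}\le3\cdot4^{-k}.
$$

If $\beta=2^j\ge\max(\alpha,2)$, then

$$
\mathsf D_\alpha(\mu P^{(k+j)N}\|\pi)\le\frac{\beta}{\beta-1}\log\|1+g_{k+j}\|_\beta\le2\|g_{k+j}\|_\beta\le6\cdot4^{-k}. \qquad\square
$$

The remaining bounds of [1, Corollary 3.3] follow: $\mathrm{KL}=\mathsf D_1$, $\chi^2=e^{\mathsf D_2}-1$, the squared Hellinger distance is at most $\mathsf D_1$, and total variation is covered by (6).

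## Appendix. The two Lipschitz facts

**Projection.** Add the optimality conditions $\langle x-\Pi x,\Pi y-\Pi x\rangle\le0$ and $\langle y-\Pi y,\Pi x-\Pi y\rangle\le0$. This gives $|\Pi x-\Pi y|^2\le\langle x-y,\Pi x-\Pi y\rangle$, so $\Pi$ is $1$-Lipschitz.

**Gradient step.** We may assume throughout that $K$ has nonempty interior. Otherwise we work in its affine hull: $\Pi$ factors through the orthogonal projection onto the hull, so only the tangential parts of the gradients and the noise affect the chain.

The hypothesis on each $f=f_i$ is that it is continuously differentiable and

$$
\frac m2|x-y|^2\le f(x)-f(y)-\langle\nabla f(y),x-y\rangle\le\frac M2|x-y|^2\qquad(x,y\in K),
$$

with $m=0$ in the convex case.

Convolve $f$ with a smooth probability density supported in the ball of radius $\delta$ about the origin. The result $f_\delta$ satisfies the same inequalities on the convex set of points at distance more than $\delta$ from the complement of $K$. There the spectrum of $\nabla^2f_\delta$ lies in $[m,M]$. So the Jacobian of $x\mapsto x-\eta\nabla f_\delta(x)$ has norm at most

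$$
c_0=\max\{|1-\eta m|,|1-\eta M|\}\le1.
$$

Letting $\delta\to0$ shows that $x\mapsto x-\eta\nabla f(x)$ is $c_0$-Lipschitz on the interior of $K$, and hence on $K$ by continuity. Each $\psi_B$ is an average of such maps, so it is $c_0$-Lipschitz too.
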